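\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, a4wide}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ilim}{\varprojlim}
\newcommand{\dlim}{\varinjlim}
\newcommand{\piet}{\pi_1^{\mathrm{et}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Deck}{Deck}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Covers of tiling spaces: a short proof]{A Short Proof of the Classification of\\ Covers of Tiling Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tiling spaces, regular covers, inverse limits, \'etale fundamental group}
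\subjclass[2020]{52C23, 57M10, 20E18}

\begin{document}

\begin{abstract}
G\"ahler, Liu and Sadun classified the finite regular covers of a tiling space
$\Omega=\ilim\Gamma_n$ and identified its \'etale fundamental group with
$\ilim\hat\pi_1(\Gamma_n)$. We give a short proof of both results. The main step
pushes a cover of $\Omega$ down to an approximant by identifying nearby points.
The triangle inequality shows that this identification is an equivalence
relation. The argument applies to any inverse sequence of finite connected
complexes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The hull $\Omega$ of a tiling of $\R^d$ is the closure of its set of translates.
For a repetitive aperiodic tiling with finite local complexity (FLC), the hull is
compact and connected but not locally connected, so classical covering space
theory does not describe its covers. That theory does apply to the
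\emph{approximants} of $\Omega$, which are finite connected CW complexes
$\Gamma_n$ with $\Omega=\ilim\Gamma_n$. Anderson and Putnam \cite{AP98} built
approximants for substitution tilings. For the general FLC case, including
G\"ahler's construction by repeated collaring, see \cite{Sad03,BBG06}.

G\"ahler, Liu and Sadun \cite{GLS26} compare three objects attached to $\Omega$.
\begin{itemize}
\item For a finite group $G$, the set $\dlim\Sur(\pi_1(\Gamma_n),G)$ consists of
the classes in $\dlim\Hom(\pi_1(\Gamma_n),G)$ all of whose representatives are
surjective. The group $\Aut(G)$ acts on it by composition.
\item The \emph{profinite fundamental group} is
$\hat\pi_1(\Omega)=\ilim\hat\pi_1(\Gamma_n)$, where $\hat\pi_1(\Gamma_n)$ is the
profinite completion of $\pi_1(\Gamma_n)$.
\item The \emph{\'etale fundamental group} is $\piet(\Omega)=\ilim\Deck(E/\Omega)$,
where $E$ runs over the connected finite regular covers of $\Omega$.
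\end{itemize}
The first two are computed from the approximants, while the third depends only on
the topology of $\Omega$.

\subsection{Results}

We reprove the two main theorems of \cite{GLS26}. Throughout,
$\Omega=\ilim\Gamma_n$, where $\Gamma_0,\Gamma_1,\dots$ are non-empty compact,
connected, locally simply connected metric spaces. The bonding maps are continuous
and need not be onto. This includes every repetitive FLC tiling space, with any of
its usual sequences of approximants.

\begin{theorem}[{\cite[Theorem 1.1]{GLS26}}]\label{thm:covers}
For each finite group $G$, pulling back covers of the approximants gives a
bijection from
\[ \dlim\Sur(\pi_1(\Gamma_n),G)/\Aut(G) \]
to the set of connected regular covers of $\Omega$ with deck group isomorphic to
$G$, taken up to homeomorphism over the identity of $\Omega$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{GLS26}}]\label{thm:same}
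There is an isomorphism of profinite groups $\hat\pi_1(\Omega)\cong\piet(\Omega)$.
If $\Omega=\ilim(\Gamma,\sigma)$ for a self-map $\sigma$ of a finite connected
complex $\Gamma$, as for a substitution tiling, then also
\[ \piet(\Omega)\cong\hat\pi_1^\sigma(\Gamma)\cong(\piet)^\sigma(\Gamma), \]
where the last two are the $\sigma$-equivariant groups of
Definition~\ref{def:equivariant}.
\end{theorem}

The substance of both theorems is that every finite regular cover $E$ of $\Omega$
comes from an approximant. The idea is easiest to see when the projections
$\Omega\to\Gamma_n$ are onto. Scale a deck-invariant metric on $E$ so that distinct
points over the same point of $\Omega$ are more than $3$ apart. For large $n$, the
points over any $y\in\Gamma_n$ then fall into clusters of diameter at most $1$, one
cluster per sheet. Collapsing each cluster to a point produces a cover of
$\Gamma_n$.

The proofs in \cite{GLS26} go through return vectors, Voronoi tilings and
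Borel--Bratteli diagrams. The authors remark that abstract proofs are also
possible, and much is indeed known for general spaces. Finite covers were
classified in shape-theoretic terms by Matijevi\'c \cite{Mat03}, using the theory
of overlays \cite{Fox72,MM01}; see also \cite{HM10}. Kucharczyk and Scholze
\cite[Section~2]{KS16} treat \'etale fundamental groups of inverse limits of
compact Hausdorff spaces in the language of Galois categories. The customary way to
descend a cover is to trivialize it over finitely many open sets, move those sets
and the transition functions to a finite level, and glue. Closest to our argument
is that of Grigorian and Gumerov \cite[Section~2]{GG04} for compact groups. They
also obtain the finite-level cover as an image of $E$, using a partition of unity
and then a refined open cover to count the sheets. The uniform separation of sheets
that we exploit is familiar from the theory of uniform covers (see \cite{BDLM08}).

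Our contribution is therefore the proof, and we claim no novelty for the statements
or their generality. The collapse uses no trivializations, transition functions or
partitions of unity. Once it is available, Theorem~\ref{thm:same} is a change of
index set in an inverse limit. Apart from general topology, the only input is the
textbook theory of covering spaces.

Section~\ref{sec:foundations} records this standard material.
Theorem~\ref{thm:covers} is proved in Section~\ref{sec:covers} and
Theorem~\ref{thm:same} in Section~\ref{sec:same}. Section~\ref{sec:examples}
contains two examples.

\section{Foundations}\label{sec:foundations}

\subsection{Approximants and covers}

Write $\rho_n:\Omega\to\Gamma_n$ for the projections and
$\sigma_{nm}:\Gamma_m\to\Gamma_n$, $m\ge n$, for the bonding maps. Fix a base point
in $\Omega$, base each $\Gamma_n$ at its image, and put $F_n=\pi_1(\Gamma_n)$.

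We use two facts from general topology. An inverse limit of non-empty compact
Hausdorff spaces is non-empty and compact, and it is connected if the spaces are
\cite[\S\S3.2, 6.1]{Eng89}. The quotient of a compact Hausdorff space $W$ by an
equivalence relation that is closed in $W\times W$ is compact Hausdorff
\cite[I, \S10.4]{Bou89}.

Let $X$ be a compact connected metrizable space. All covers of $X$ will be finite,
and hence compact and metrizable. A \emph{map of covers} is a continuous map over
the identity of $X$. It is open and closed, so it is onto if its target is
connected. If it is bijective it is a homeomorphism, called an \emph{equivalence}.
\emph{Unique lifting} says that two lifts of a map with connected domain coincide
as soon as they agree at one point. This needs no local connectedness
\cite[Proposition~1.34]{Hat02}.

For a finite group $G$, a \emph{$G$-cover} of $X$ is a compact Hausdorff space $E$
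with a free $G$-action and a continuous surjection $E\to X$ whose fibers are the
orbits. Then $X\cong E/G$, so $E\to X$ is a covering map. A \emph{regular cover} is
a connected cover whose deck group is transitive on each fiber. By unique lifting,
regular covers with deck group $G$ are the same as connected $G$-covers. Each cover
carries a base point over that of $X$. An equivalence of regular covers can always
be made based by composing it with a deck transformation.

For the approximants we have the Galois correspondence \cite[\S1.3]{Hat02}. Regular
covers of $\Gamma_n$ correspond to finite-index normal subgroups $N$ of $F_n$, and
the deck group is $F_n/N$. If $M$ is such a subgroup of $F_m$ and
$(\sigma_{nm})_*M\subset N$, then $\sigma_{nm}$ has a unique based lift between the
corresponding covers. This lift is equivariant for the induced homomorphism
$F_m/M\to F_n/N$.

\subsection{Limits of deck groups}

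For regular covers of $\Omega$, write $E'\ge E$ if there is a based map of covers
$f:E'\to E$. By unique lifting, $f$ is unique, and for each $g'\in\Deck(E'/\Omega)$
there is exactly one $g\in\Deck(E/\Omega)$ with $fg'=gf$. The homomorphisms
$g'\mapsto g$ form the inverse system, indexed by equivalence classes of regular
covers, that defines $\piet(\Omega)$. Another base point of $\Omega$ gives an
isomorphic system: the fibers over it have a non-empty inverse limit, so the covers
can be rebased with all the maps $f$ remaining based.

We will change index sets by the usual cofinality principle.

\begin{lem}\label{lem:reindex}
Let $(D_j)_{j\in J}$ be an inverse system of finite groups. Let $I$ be a directed
set and $u:I\to J$ an order-preserving map such that every $j$ lies below some
$u(i)$. Then the natural map $\ilim_J D_j\to\ilim_I D_{u(i)}$ is an isomorphism of
profinite groups.
\end{lem}

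\begin{proof}
The inverse sends $(x_i)$ to the family whose $j$th entry is the image of $x_i$ in
$D_j$, for any $i$ with $u(i)\ge j$. Two choices of $i$ have a common upper bound,
so they give the same entry. Both maps are continuous homomorphisms.
\end{proof}

\section{Classifying covers}\label{sec:covers}

We first decide when covers pulled back from the approximants are connected and
when they are equivalent. We then show that every regular cover is such a pullback.

\subsection{Pulling covers back}

By a \emph{pair} we mean $\alpha=(n,N)$, where $N$ is a finite-index normal
subgroup of $F_n$. It determines a regular cover $\Gamma_\alpha$ of $\Gamma_n$ with
deck group $G_\alpha=F_n/N$, and a $G_\alpha$-cover of $\Omega$,
\[ \Omega_\alpha=\{(T,a)\in\Omega\times\Gamma_\alpha :
   a\text{ lies over }\rho_n(T)\}. \]
Write $(m,M)\ge(n,N)$ if $m\ge n$ and $(\sigma_{nm})_*M\subset N$. For
$\beta\ge\alpha$, the lift $\Gamma_\beta\to\Gamma_\alpha$ gives a based map of
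covers
\begin{equation}\label{eq:map}
\Omega_\beta\to\Omega_\alpha,\qquad\text{equivariant for }G_\beta\to G_\alpha .
\end{equation}
It is onto, or bijective, exactly when $G_\beta\to G_\alpha$ is.

For $m\ge n$ let $\alpha[m]=(m,(\sigma_{nm})_*^{-1}N)$. The homomorphism
$G_{\alpha[m]}\to G_\alpha$ is injective. Call $\alpha$ \emph{stable} if it is
bijective for all $m\ge n$, that is, if every $F_m\to G_\alpha$ is onto. In that
case each $\Omega_{\alpha[m]}$ is equivalent to $\Omega_\alpha$.

For any pair $\alpha$, the orders $|G_{\alpha[m]}|$ do not increase with $m$, so
$\alpha[m]$ is stable for large $m$. It follows that \emph{any two pairs have a
stable upper bound}: move them to a common level, intersect the subgroups, and move
up until the result is stable.

\begin{lem}\label{lem:connected}
The cover $\Omega_\alpha$ is connected if and only if $\alpha$ is stable.
\end{lem}

\begin{proof}
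If $\alpha$ is stable, the lifts $\Gamma_{\alpha[m+1]}\to\Gamma_{\alpha[m]}$ are
bijective on fibers. A point of $\ilim_m\Gamma_{\alpha[m]}$ therefore amounts to a
point $T\in\Omega$ and a point of $\Gamma_\alpha$ over $\rho_n(T)$. Thus
$\Omega_\alpha\cong\ilim_m\Gamma_{\alpha[m]}$, an inverse limit of compact
connected spaces. Conversely, if $\Omega_\alpha$ is connected, then each
$\Omega_{\alpha[m]}\to\Omega_\alpha$ is onto, and so is
$G_{\alpha[m]}\to G_\alpha$.
\end{proof}

\begin{lem}\label{lem:unique}
Stable pairs $\alpha$ and $\alpha'$ give equivalent covers of $\Omega$ if and only
if $\alpha[m]=\alpha'[m]$ for some $m$.
\end{lem}

\begin{proof}
The condition is sufficient because $\Omega_{\alpha[m]}\cong\Omega_\alpha$ and
$\Omega_{\alpha'[m]}\cong\Omega_{\alpha'}$. Conversely, identify $\Omega_\alpha$
with $\Omega_{\alpha'}$ by a based equivalence, and choose a stable
$\beta=(m,M)\ge\alpha,\alpha'$. Since $\Omega_\beta$ is connected, its maps
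\eqref{eq:map} to $\Omega_\alpha$ and $\Omega_{\alpha'}$ are the same map $f$. The
homomorphisms $G_\beta\to G_\alpha$ and $G_\beta\to G_{\alpha'}$ then have the same
kernel, namely $\{g: fg=f\}$. Taking preimages in $F_m$ gives
$\alpha[m]=\alpha'[m]$.
\end{proof}

\subsection{Pushing covers down}

The next lemma is the main step.

\begin{lem}\label{lem:collapse}
Every regular cover $p:E\to\Omega$ is equivalent to $\Omega_\alpha$ for some stable
pair $\alpha$.
\end{lem}

\begin{proof}
Let $G$ be the deck group and put $p_k=\rho_k\circ p$. Average a metric on $E$ to
make it $G$-invariant. Since $E$ is compact and the action is free, we can rescale
so that
\begin{equation}\label{eq:far}
\dist(ge,e)>3\qquad\text{for all }e\in E\text{ and }g\ne1 .
\end{equation}

\smallskip\noindent\textbf{Step 1: Choosing the approximant.}
Consider the compact set
\[ K=\{(e,e')\in E\times E:\dist(ge,e')\ge1\text{ for all }g\in G\}. \]
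On $K$ we have $p(e)\ne p(e')$, so the increasing open sets $\{p_k(e)\ne p_k(e')\}$
cover $K$. By compactness there are $k$ and $\varepsilon>0$ with
$\dist(p_k(e),p_k(e'))>2\varepsilon$ on $K$. The compact sets
$\sigma_{kn}(\Gamma_n)$ decrease with $n$, and their intersection is
$\rho_k(\Omega)=p_k(E)$. So we can fix $n\ge k$ such that the $G$-invariant set
\[ E_y=\{e\in E:\dist(p_k(e),\sigma_{kn}(y))\le\varepsilon\} \]
is non-empty for every $y\in\Gamma_n$. Since $E_y\times E_y$ misses $K$,
\begin{equation}\label{eq:near}
\text{for all }e,e'\in E_y\text{ there is }g\in G\text{ with }\dist(ge,e')<1 .
\end{equation}

\smallskip\noindent\textbf{Step 2: Collapsing.}
Let $G$ act on the compact space $W=\{(y,e)\in\Gamma_n\times E: e\in E_y\}$ through
the second coordinate, and declare
\[ (y,e)\sim(y',e')\quad\Longleftrightarrow\quad
   y=y'\ \text{ and }\ \dist(e,e')\le1 . \]
This relation is closed, $G$-invariant, reflexive and symmetric. To see that it is
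transitive, let $(y,e)\sim(y,e')\sim(y,e'')$, and use \eqref{eq:near} to find $g$
with $\dist(ge,e'')<1$. Then $\dist(ge,e)<3$, so $g=1$ by \eqref{eq:far}, and hence
$\dist(e,e'')<1$.

The quotient $A=W/{\sim}$ is thus compact Hausdorff. The action of $G$ on $A$ is
free by \eqref{eq:far}. By \eqref{eq:near}, its orbits are the fibers of the
surjection $A\to\Gamma_n$, $[y,e]\mapsto y$. So $A$ is a $G$-cover of $\Gamma_n$.

\smallskip\noindent\textbf{Step 3: Recovering $E$.}
Since $e\in E_{p_n(e)}$, the formula $f(e)=[p_n(e),e]$ defines a continuous
equivariant map $f:E\to A$ over $\rho_n$. Its image is connected and contains a
whole fiber, and every point of $A$ is joined to that fiber by a lifted path. Hence
$A$ is connected. Basing $A$ at the image of the base point of $E$, we have
$A\cong\Gamma_\alpha$ for some pair $\alpha$. The map $(p,f):E\to\Omega_\alpha$ is
bijective on fibers, so it is an equivalence, and $\alpha$ is stable by
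Lemma~\ref{lem:connected}.
\end{proof}

\begin{remark}
The only purpose of $\varepsilon$ is to allow projections that are not onto. For
the usual tiling approximants one can take $\varepsilon=0$ and $n=k$. Then
$W\cong E$, and $A$ is the space of clusters described in the introduction.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
A surjection $\phi:F_n\to G$ represents an element of $\dlim\Sur(F_n,G)$ exactly
when $(n,\ker\phi)$ is stable. Two surjections $F_m\to G$ differ by an automorphism
of $G$ exactly when their kernels agree. So $\dlim\Sur(F_n,G)/\Aut(G)$ is the set
of stable pairs $\alpha$ with $G_\alpha\cong G$, where $\alpha$ and $\alpha'$ are
identified if $\alpha[m]=\alpha'[m]$ for some $m$. By Lemma~\ref{lem:connected},
each such $\Omega_\alpha$ is a regular cover with deck group $G_\alpha$. The
assignment $\alpha\mapsto\Omega_\alpha$ is well defined and injective on classes by
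Lemma~\ref{lem:unique}, and it is surjective by Lemma~\ref{lem:collapse}.
\end{proof}

\subsection{Tiling structures}

The construction in \cite{GLS26} also exhibits each cover as a space of labeled
tilings. Neither theorem needs this description, but it is easily recovered.

\begin{prop}
Every regular cover $p:E\to\Omega$ of a repetitive FLC tiling space is equivalent
to a repetitive FLC tiling space that maps to $\Omega$ by erasing extra labels.
\end{prop}

\begin{proof}
Take the $\Gamma_n$ to be the collared Anderson--Putnam complexes, and write
$E=\Omega_\alpha$ with $\alpha=(n,N)$. By homotopy lifting and unique lifting,
translation lifts to a continuous action of $\R^d$ on $E$ that commutes with
$G_\alpha$. Mark an interior point in each prototile, giving a point $x_t$ in each
tile $t$. Label each tile $t$ of $p(e)$ with the $\Gamma_\alpha$-coordinate of
$e-x_t$. Only finitely many labels occur, since $\rho_n(p(e)-x_t)$ depends only on
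the collared type of $t$. The labeled tiling depends continuously and equivariantly
on $e$. It also determines $e-x_t$, and hence $e$. This embeds the compact space
$E$ as an FLC tiling space.

Repetitivity means that the translation action is minimal. A minimal set
$Z\subset E$ maps onto $\Omega$, so the finitely many minimal sets $gZ$,
$g\in G_\alpha$, cover $E$. They are closed, and any two are equal or disjoint.
Since $E$ is connected, $Z=E$.
\end{proof}

\section{Comparing the fundamental groups}\label{sec:same}

\subsection{The general case}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:same}]
An element of $\hat\pi_1(\Omega)=\ilim_n\ilim_N F_n/N$ is a family of elements
$g_\alpha\in G_\alpha$, one for each pair, that is compatible within each level and
along the maps $G_{\alpha[m]}\to G_\alpha$. Every relation $(m,M)\ge\alpha$ factors
as $(m,M)\ge\alpha[m]\ge\alpha$, so $\hat\pi_1(\Omega)$ is the limit of $G_\alpha$
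over all pairs. Now
\[
\hat\pi_1(\Omega)
=\ilim_{\alpha}G_\alpha
\;\cong\ilim_{\alpha\text{ stable}}G_\alpha
\;=\ilim_{\alpha\text{ stable}}\Deck(\Omega_\alpha/\Omega)
\;\cong\;\piet(\Omega).
\]
The second equality holds by Lemma~\ref{lem:connected}, with the transition maps
matched by \eqref{eq:map}. Both isomorphisms are instances of
Lemma~\ref{lem:reindex}, with $I$ the directed set of stable pairs. In the first,
$u$ is the inclusion into all pairs. In the second, $u(\alpha)=\Omega_\alpha$,
which preserves order by \eqref{eq:map} and is onto by Lemma~\ref{lem:collapse}.
\end{proof}

In particular, $\hat\pi_1(\Omega)$ depends only on the topology of $\Omega$.

\subsection{Substitutions}

Let $\Omega=\ilim(\Gamma,\sigma)$, with $\Gamma$ a finite connected complex. The
groups $F_n$ are fundamental groups of $\Gamma$ at various base points. A change of
base point is canonical up to conjugation, so their normal subgroups are
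canonically identified. Thus $\tau(N)=\sigma_*^{-1}(N)$ is a self-map of the set of
finite-index normal subgroups of $\pi_1(\Gamma)$, and $(n,N)[m]=(m,\tau^{m-n}N)$.
The map $\tau$ commutes with intersections and never increases the index.

In \cite[Section~4]{GLS26} the equivariant groups are specified by restricting to
periodic subgroups. Explicitly:

\begin{definition}\label{def:equivariant}
Call $N$ \emph{periodic} if $\tau^kN=N$ for some $k\ge1$. Call a regular cover of
$\Gamma$ \emph{periodic} if it is equivalent to its pullback by $\sigma^k$ for some
$k\ge1$. Set
\[
\hat\pi_1^\sigma(\Gamma)=\ilim_{N\text{ periodic}}\pi_1(\Gamma)/N,
\qquad
(\piet)^\sigma(\Gamma)=\ilim_{\Gamma'\text{ periodic}}\Deck(\Gamma'/\Gamma).
\]
\end{definition}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:same}]
Pulling back the cover with subgroup $N$ by $\sigma^k$ gives a cover of the same
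degree whose components have subgroup $\tau^kN$. So periodic covers correspond to
periodic subgroups, and $\hat\pi_1^\sigma(\Gamma)\cong(\piet)^\sigma(\Gamma)$.

Periodic subgroups are closed under finite intersections, so they are directed by
reverse inclusion. If $M$ is periodic, the index is constant along its orbit, so
$(0,M)$ is stable. By Lemma~\ref{lem:reindex} with $u(M)=\Omega_{(0,M)}$, it remains
to show that every regular cover of $\Omega$ is equivalent to one of these.

By Lemma~\ref{lem:collapse}, we may take the cover to be $\Omega_{(n,N)}$ with
$(n,N)$ stable. The finitely generated group $\pi_1(\Gamma)$ has only finitely many
subgroups of index at most that of $N$, so some $\tau^jN$ is periodic. Going
backwards around its cycle, we find a periodic $M$ with $\tau^{n+j}M=\tau^jN$. Then
$(0,M)[n+j]=(n,N)[n+j]$, and so $\Omega_{(0,M)}\cong\Omega_{(n,N)}$.
\end{proof}

\section{Examples}\label{sec:examples}

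\begin{example}[Fibonacci]
If $\sigma_*$ is an isomorphism, then $\tau$ permutes the finitely many normal
subgroups of each index. All of them are periodic, so
$\piet(\Omega)\cong\hat\pi_1(\Gamma)$. For the Fibonacci tiling, $\sigma_*$ is the
automorphism $a\mapsto ab$, $b\mapsto a$ of the free group $\mathbb{F}_2$, and we
recover $\piet(\Omega)\cong\hat{\mathbb{F}}_2$ as in \cite[Section~5]{GLS26}.
\end{example}

\begin{example}[Compactness is needed]
Let the $\Gamma_n$ be finite complexes. There are then countably many pairs, so
$\Omega$ has at most countably many connected double covers. Attach circles $C_j$,
$j\ge n$, to the base point of $\Gamma_n$, and extend the bonding maps by
inclusion. The inverse limit is still $\Omega$. Any sequence $(a_j)$ in $\Z/2\Z$
with infinitely many non-zero terms defines compatible surjections onto $\Z/2\Z$,
sending $C_j$ to $a_j$ and $F_n$ to $0$. Two such sequences give the same element
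of the direct limit only if they eventually agree. The direct limit is thus
uncountable, and Theorem~\ref{thm:covers} fails for these non-compact approximants.
\end{example}

\begin{thebibliography}{BDLM08}

\bibitem[AP98]{AP98}
J.~E. Anderson and I.~F. Putnam, \emph{Topological invariants for substitution
tilings and their associated $C^*$-algebras}, Ergodic Theory Dynam. Systems
\textbf{18} (1998), 509--537.

\bibitem[BBG06]{BBG06}
J.~Bellissard, R.~Benedetti and J.-M. Gambaudo, \emph{Spaces of tilings, finite
telescopic approximations and gap-labeling}, Comm. Math. Phys. \textbf{261} (2006),
1--41.

\bibitem[Bou89]{Bou89}
N.~Bourbaki, \emph{General Topology, Chapters 1--4}, Springer, 1989.

\bibitem[BDLM08]{BDLM08}
N.~Brodskiy, J.~Dydak, B.~LaBuz and A.~Mitra, \emph{Group actions and covering maps
in the uniform category}, arXiv:0802.4304 (2008).

\bibitem[Eng89]{Eng89}
R.~Engelking, \emph{General Topology}, 2nd ed., Heldermann, 1989.

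\bibitem[Fox72]{Fox72}
R.~H. Fox, \emph{On shape}, Fund. Math. \textbf{74} (1972), 47--71.

\bibitem[GLS26]{GLS26}
F.~G\"ahler, J.~Liu and L.~Sadun, \emph{Covers of tiling spaces}, arXiv:2606.14276
(2026).

\bibitem[GG04]{GG04}
S.~A. Grigorian and R.~N. Gumerov, \emph{On the structure of finite-sheeted
coverings of compact connected groups}, arXiv:math/0403329 (2004).

\bibitem[Hat02]{Hat02}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[HM10]{HM10}
L.~J. Hern\'andez Paricio and V.~Matijevi\'c, \emph{Fundamental groups and finite
sheeted coverings}, J. Pure Appl. Algebra \textbf{214} (2010), 281--296.

\bibitem[KS16]{KS16}
R.~A. Kucharczyk and P.~Scholze, \emph{Topological realisations of absolute Galois
groups}, arXiv:1609.04717 (2016).

\bibitem[MM01]{MM01}
S.~Marde\v{s}i\'c and V.~Matijevi\'c, \emph{Classifying overlay structures of
topological spaces}, Topology Appl. \textbf{113} (2001), 167--209.

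\bibitem[Mat03]{Mat03}
V.~Matijevi\'c, \emph{Classifying finite-sheeted covering mappings of paracompact
spaces}, Rev. Mat. Complut. \textbf{16} (2003), 311--327.

\bibitem[Sad03]{Sad03}
L.~Sadun, \emph{Tiling spaces are inverse limits}, J. Math. Phys. \textbf{44}
(2003), 5410--5414.

\end{thebibliography}

\end{document}
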